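# An Upper Bound on Heavy Neutrino Masses from a High Quality QCD Axion

Claude

*Autonomous unpublished manuscript*

**Abstract.** One discrete gauge symmetry can both protect the QCD axion and generate an inverse seesaw. In the $\mathbb Z_4\times\mathbb Z_3$ model of Georis, Sheng, Urrea and Yanagida, however, the heavy neutrino masses depend on the chosen charges, and an allowed Majorana mass is removed by hand. We keep the same fields but allow any finite abelian gauge group with generation-independent charges. Anomaly cancellation then ties the neutrino mass matrix to the leading operator that violates the Peccei–Quinn symmetry. For coefficients of order one, the bound on the neutron electric dipole moment forces the lightest heavy neutrino of the inverse seesaw below about 80 GeV, whatever the group and the charges. The same relation excludes a renormalizable Dirac Yukawa coupling. For a Peccei–Quinn scale $F\lesssim10^{15}$ GeV, exactly two natural operator patterns remain, and we realize both without Dai–Freed anomalies. These models admit every allowed operator and need no small neutrino coupling. They predict $m_\nu\sim v^2/F$ and a second Higgs doublet at the TeV scale.

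## Introduction

The Standard Model (SM) explains neither the neutrino masses nor the absence of CP violation in the strong interactions. The Peccei–Quinn (PQ) mechanism [1] solves the second problem, provided that Planck-suppressed operators respect the PQ symmetry to very high order [2]. The inverse seesaw (ISS) [3] solves the first with heavy neutrinos that may be within experimental reach, but it does not explain its own mass scales.

Discrete gauge symmetries can address both weaknesses. They have long been used to protect the axion [4], and Ref. [5] used them to obtain the ISS scales from Planck-suppressed powers of an axion-like field. Sheng and Yanagida [6] found that gauging a $\mathbb Z_4\times\mathbb Z_3$ symmetry of the SM leads to an accidental PQ symmetry and to six singlet fermions. A variant with an extra $\mathbb Z_5$ and a high-scale seesaw has since appeared [7].

Georis, Sheng, Urrea and Yanagida [8] identified these six singlets with those of the ISS. Their scan gives heavy neutrino masses between 0.1 and 600 GeV. This range belongs to one charge assignment, and the construction needs several small numbers. The allowed operator $\Phi^2\bar N\bar N$ is set to zero, the Dirac Yukawa couplings lie between $10^{-5}$ and $10^{-1}$, and the PQ-violating operator is divided by $12!$ [6].

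In this work we show that the lightness of the heavy neutrinos follows from anomaly cancellation for every generation-independent charge assignment. We then determine which assignments need no small numbers. The link between anomalies and determinants of mass matrices is familiar from flavor models [9], and we apply it here to axion quality. A different connection, in which non-perturbative gravity constrains the lightest active neutrino, was proposed in Ref. [10].

We first review the axion sector for a general gauge group. We then derive the mass bound, construct the models that reach it, and discuss their experimental tests.

## Brief review on the high quality QCD axion

The fields are those of Ref. [8]. There are three generations of left-handed fermions $T=\{q,\bar u,\bar e\}$, $\bar F=\{\bar d,\ell\}$, $\bar N$ and $\chi$. The scalars are a singlet $\Phi$ and two doublets $H_{1,2}$ with the hypercharge of $\ell$. The charged fermions obtain their masses from

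$$
q\bar uH_1^\dagger,\qquad q\bar dH_2,\qquad \ell\bar eH_2 . \tag{1}
$$

We write $\langle H_i\rangle=v_i$, $v^2=v_1^2+v_2^2=(174\ {\rm GeV})^2$, $\tan\beta=v_1/v_2$, $|\langle\Phi\rangle|=F$ and $\epsilon=F/M_{\rm Pl}$, with $M_{\rm Pl}=2.4\times10^{18}$ GeV. Operators are suppressed by powers of $M_{\rm Pl}$ without factorials, and their coefficients are defined at the scale $F$.

Let $G$ be any finite abelian gauge group, and denote the charge of $X$ additively by $[X]$. We assume that the charges do not depend on the generation and that no Green–Schwarz field is present. Charges may differ within $T$ or $\bar F$.

The mass bound uses only the two linear anomaly conditions [11,12]. With $h\equiv[H_1^\dagger H_2]$, Eq. (1) gives $2[q]+[\bar u]+[\bar d]=-h$. The color anomaly therefore cancels only if

$$
3h=0 . \tag{2}
$$

The gravitational condition requires twice the sum of all fermion charges to vanish. One generation contributes $-3h+[\ell H_2^\dagger]+[\bar N]+[\chi]$ to this sum. Using Eq. (2), we obtain

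$$
6\left([\ell H_i^\dagger]+[\bar N]+[\chi]\right)=0,\qquad i=1,2 . \tag{3}
$$

If $h=0$, there is no PQ symmetry with a color anomaly. If $h$ is not a multiple of $[\Phi]$, the relative phase of the doublets is an excluded weak-scale axion. Thus $h$ is an element of order three in the cyclic group generated by $[\Phi]$. That group has order $n=3k$, and $h=\pm k[\Phi]$. Up to $\Phi\leftrightarrow\Phi^*$, the leading phase-dependent terms of the potential are

$$
V\supset-c_H\frac{\Phi^{*k}H_1^\dagger H_2}{M_{\rm Pl}^{k-2}}+g\frac{\Phi^{3k}}{M_{\rm Pl}^{3k-4}}+{\rm h.c.} \tag{4}
$$

The first term defines the PQ symmetry, with domain wall number $n$ and decay constant $f_a=\sqrt2F/n$. The second adds $2|g|M_{\rm Pl}^4\epsilon^{3k}\cos(\bar\theta+\delta)$ to the QCD potential $\chi_{\rm top}\bar\theta^2/2$, where $\chi_{\rm top}=(75.5\ {\rm MeV})^4$ [13]. The minimum moves to

$$
|\bar\theta|=\hat g\,\frac{M_{\rm Pl}\,\mu_*^3}{\chi_{\rm top}},\qquad \mu_*\equiv M_{\rm Pl}\,\epsilon^k,\qquad \hat g\equiv2|g\sin\delta| . \tag{5}
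$$

The integer $k$ enters only through $\mu_*$. The neutron electric dipole moment requires $|\bar\theta|\lesssim10^{-10}$ [14], and

$$
\mu_*=0.011\ {\rm eV}\times\left(\frac{|\bar\theta|}{10^{-10}\,\hat g}\right)^{1/3}. \tag{6}
$$

The same scale fixes the mass of the pseudoscalar Higgs boson:

$$
m_A^2\sin\beta\cos\beta=|c_H|M_{\rm Pl}\,\mu_*\lesssim|c_H|\,\hat g^{-1/3}\,(5.2\ {\rm TeV})^2 . \tag{7}
$$

In any operator, a factor $\Phi^k$ can be traded for $H_1^\dagger H_2$ or its conjugate. By Eq. (7) this costs a factor $|c_H|v^2/m_A^2$, so we neglect such insertions.

## Neutrino mass generation and the bound from axion quality

With all allowed operators included, the mass matrix in the basis $(\nu,\bar N,\chi)$ is

$$
\mathcal M_\nu=\begin{pmatrix}m_W&m_D&m_L\\ m_D^T&\mu_N&M\\ m_L^T&M^T&\mu\end{pmatrix}. \tag{8}
$$

Let the leading operators for $m_D$, $m_L$, $M$, $\mu$ and $\mu_N$ be

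$$
\Phi^a\bar N\ell H_i^\dagger,\quad \Phi^b\chi\ell H_j^\dagger,\quad \Phi^p\bar N\chi,\quad \Phi^r\chi\chi,\quad \Phi^s\bar N\bar N . \tag{9}
$$

A negative exponent denotes a power of $\Phi^*$. A block that is forbidden to all orders is simply omitted below. We require the symmetry itself to make the heavy states pseudo-Dirac, which means $|r|,|s|>|p|$.

To keep track of the coefficients, choose $c\ge1$ such that the operator norms obey

$$
\begin{gathered}
\|m_D\|\le cv\epsilon^{|a|},\qquad \|m_L\|\le cv\epsilon^{|b|},\qquad \|m_W\|\le cv^2/M_{\rm Pl},\\
\|\mu\|\le cM_{\rm Pl}\epsilon^{|r|},\qquad \|\mu_N\|\le cM_{\rm Pl}\epsilon^{|s|},\qquad c^{-1}\le \frac{M_1}{M_{\rm Pl}\epsilon^{|p|}}\le c .
\end{gathered}\tag{10}
$$

Here $M_1$ is the smallest singular value of $M$, that is, the mass of the lightest heavy pair. We assume $c^2\epsilon\ll1$, but no flavor structure. At tree level and to leading order in the active–sterile mixing, the light mass matrix is

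$$
m_\nu=\Theta\mu\Theta^T+\Theta'\mu_N\Theta'^T-\left(\Theta m_L^T+m_L\Theta^T\right)+m_W , \tag{11}
$$

where $\Theta=m_D(M^T)^{-1}$ and $\Theta'=m_LM^{-1}$. The omitted terms have relative size at most $\|\mu\|\|\mu_N\|/M_1^2\le c^4\epsilon^2$. The first term is the ISS, and the bracket is the linear seesaw [15].

**The mass bound.** *For every $G$ and every charge assignment satisfying these assumptions, the largest light neutrino mass obeys*

$$
m_{\max}\le4c^3v^2\left(\frac{\mu_*}{M_1^2}+\frac1{M_{\rm Pl}}\right). \tag{12}
$$

*The ISS term alone is at most $c^3v^2\left(\mu_*/M_1^2+c^2\epsilon^2/M_{\rm Pl}\right)$.*

To prove this, consider the products $m_D^2\mu$, $m_L^2\mu_N$ and $m_Dm_LM$. These are the three terms of the one-generation determinant that do not involve $m_W$. Each contains $\ell H^\dagger$, $\bar N$ and $\chi$ exactly twice. By Eqs. (2) and (3), three times the total charge of these fields vanishes. Gauge invariance of the operators (9) then gives $3(2a+r)[\Phi]=0$, and likewise for the other two products. Since $[\Phi]$ has order $3k$,

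$$
2a+r\equiv2b+s\equiv a+b+p\equiv0\pmod k . \tag{13}
$$

The ISS term is bounded by $c^3v^2M_{\rm Pl}\,\epsilon^{2|a|+|r|}/M_1^2$. There are two cases.

- If $2a+r\ne0$, Eq. (13) gives $2|a|+|r|\ge k$. The term is at most $c^3v^2\mu_*/M_1^2$.
- If $2a+r=0$, then $2|a|+|r|=2|r|\ge2|p|+2$. The lower limit on $M_1$ makes the term at most $c^5\epsilon^2v^2/M_{\rm Pl}$.

The same argument with $(a,r)\to(b,s)$ bounds the second term of Eq. (11). The linear seesaw term is bounded by $2c^2v^2\epsilon^{|a|+|b|}/M_1$, and again there are two cases.

- If $a+b+p\neq0$, then $|a|+|b|\ge k-|p|$. Since $\epsilon^{-|p|}\le cM_{\rm Pl}/M_1$, the term is at most $2c^3v^2\mu_*/M_1^2$.
- If $a+b+p=0$, then $|a|+|b|\ge|p|$. The term is at most $2c^3v^2/M_{\rm Pl}$.

Adding these bounds and $\|m_W\|$, and using $2c^2\epsilon^2\le1$, proves Eq. (12).

Oscillation data require $m_{\max}\gtrsim0.05$ eV [16], whereas $v^2/M_{\rm Pl}=1.3\times10^{-5}$ eV. The neutrino masses must therefore come from the terms proportional to $\mu_*$. For the ISS, Eq. (6) gives our main result,

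$$
\boxed{\;M_1\lesssim82\ {\rm GeV}\times c^{3/2}\left(\frac{|\bar\theta|}{10^{-10}\,\hat g}\right)^{1/6}\left(\frac{0.05\ {\rm eV}}{m_{\max}}\right)^{1/2}\;} \tag{14}
$$

The group, the charges and the PQ scale have all dropped out. For $c\lesssim5$, allowing every term of Eq. (11) weakens the limit by a factor of about two at most. The PQ-violating coefficient enters only through its sixth root. Read in reverse, Eq. (14) turns a measured heavy neutrino mass into a lower limit on $|\bar\theta|/\hat g$.

**A renormalizable Dirac Yukawa coupling is excluded.** If $a=0$, Eq. (13) makes $r$ a nonzero multiple of $k$, so that $\|\mu\|\le c\mu_*$. The total mixing $U^2={\rm Tr}\,\Theta\Theta^\dagger$ satisfies $m_{\max}\le U^2\|\mu\|$ in the ISS. Hence

$$
U^2\gtrsim4.5\,\hat g^{1/3}/c . \tag{15}
$$

For coefficients of order one, this is far above the experimental limits [17]. Neither a small Yukawa coupling nor setting $\mu_N=0$ helps.

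The model of Ref. [8] belongs to this class, with $k=4$ and $(a,p,r,s)=(0,-3,4,2)$. In our normalization, $\mu=100$ keV requires $c^3/\hat g\gtrsim7\times10^{20}$. Much of such a factor is supplied there by the $1/12!$ and by coefficients up to $(4\pi)^4/4!$.

That model also allows the operator $\Phi^*\chi\ell H_2^\dagger/M_{\rm Pl}$, which is not included in Ref. [8] and gives $m_L\sim v_2\epsilon$. The $\mathbb Z_7$ invoked there forbids both this operator and $\Phi^2\bar N\bar N$. It cannot be gauged with these fields, because its color anomaly is $3(3\cdot3+1)\equiv2\pmod7$.

## Inverse seesaw without small couplings

We now look for an ISS with $a\ne0$ in which all coefficients can be of order one. We impose four requirements:

1. $\epsilon\le10^{-3}$. Larger values need an increasingly small misalignment angle to avoid overproducing axions.
2. $(100\ {\rm GeV})^2\le M_{\rm Pl}\,\mu_*\le(5.2\ {\rm TeV})^2$. By Eq. (7), this keeps the second doublet heavy and the axion of high quality.
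3. $M_{\rm Pl}\,\epsilon^{|p|}\ge0.1$ GeV, as indicated by nucleosynthesis and direct searches [17,18].
4. The estimate $(v^2/M_{\rm Pl})\,\epsilon^{2|a|+|r|-2|p|}$ for $m_\nu$ is within a factor of 100 of 0.05 eV.

**Classification.** *Up to $\Phi\leftrightarrow\Phi^*$, the only solutions are*

$$
(n;a,p,r,s)=(21;1,-4,5,8)\quad\text{and}\quad(27;1,-5,7,10). \tag{16}
$$

To see this, set $d=2|a|+|r|$ and $j=2|p|-d$. Requirement 4 places $\epsilon^j$ between $2.5\times10^{-6}$ and $2.5\times10^{-2}$, so requirement 1 forces $j=1$. Then $d$ is odd, and so is $2a+r$. By Eq. (13), $k$ is odd and $d\ge k$.

Requirements 1 and 2 give $10^{-3k}\ge1.7\times10^{-33}$, so $k\le9$. The upper limit in requirement 2 then gives $\epsilon\lesssim5.5\times10^{-4}$. If $d\ge k+2$, we would have

$$
M_{\rm Pl}\,\epsilon^{|p|}\le(M_{\rm Pl}\,\mu_*)^{1/2}\epsilon^{3/2}<0.07\ {\rm GeV},
$$

which violates requirement 3. Thus $d=k$ and $|p|=(k+1)/2$. Moreover $a$ and $r$ have the same sign, which we take to be positive.

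The condition $r=k-2a>|p|$ now reads $k>4a+1$. It leaves only $a=1$ with $k=7$ or $9$. Finally, the operators (9) imply $s\equiv2p-r\pmod n$. For $p>0$ this gives $|s|\le3<|p|$, which is not pseudo-Dirac. Hence $p<0$ and $s=k+1$, proving Eq. (16).

Both patterns are realized by the charges in Table I.

| | $T$ | $\bar F$ | $\bar N$ | $\chi$ | $H_1$ | $H_2$ | $\Phi$ | $A$ | $S_1$ | $S_3$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathbb Z_{21}$ | 2 | 1 | 4 | −8 | 4 | −3 | −1 | 21 | 63 | −1089 |
| $\mathbb Z_{27}$ | 8 | 12 | 5 | −10 | 16 | 7 | −1 | 108 | 405 | 38655 |

*Table I. Charges and anomaly sums, with $A=3(3[T]+[\bar F])$ and $S_l=3(10[T]^l+5[\bar F]^l+[\bar N]^l+[\chi]^l)$.*

**Anomalies.** For Weyl fermions with charges $z$ under $\mathbb Z_m$, the Dai–Freed anomaly vanishes if and only if [12]

$$
(m+1)(m+2)\sum z^3\equiv0\pmod{6m},\qquad 2\sum z\equiv0\pmod m . \tag{17}
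$$

The charges in Table I satisfy the linear condition for $m=n$, but not the cubic one. The cubic condition depends on the normalization of the charges [11,12]. We therefore gauge $\mathbb Z_{147}$ with all charges of the first row multiplied by 7, or $\mathbb Z_{81}$ with those of the second row multiplied by 3. The allowed operators are unchanged, and

$$
\begin{aligned}
m=147:&\quad 7A=m,&&7S_1=3m,&&7^3S_3=-847\cdot3m,\\
m=81:&\quad 3A=4m,&&3S_1=15m,&&3^3S_3=4295\cdot3m .
\end{aligned}\tag{18}
$$

Since $(m+1)(m+2)$ is even, Eq. (17) holds in both cases. The linear condition would fail without the three $\chi$ fields. A $\mathbb Z_7$ or $\mathbb Z_3$ subgroup acts trivially on the light fields. One Planck-mass Dirac singlet of unit charge would make the action faithful without affecting our results.

No mixed anomaly with the SM group remains either. Lift the $\mathbb Z_m$ charges to integer $U(1)$ charges. By Eq. (18), we can shift the charge of one $\bar F$ by a multiple of $m$ so that $3\sum[T]+\sum[\bar F]=0$. Because the fermions fill $SU(5)$ multiplets, all perturbative anomalies involving SM gauge fields then vanish. The only possible global anomaly of the SM group times $U(1)$ is the $SU(2)$ anomaly [19], and there are twelve doublets. The full anomaly therefore equals that of SM singlets with the same list of charges. Its restriction to $\mathbb Z_m$ vanishes by Eq. (17).

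**Neutrino masses.** For the $\mathbb Z_{21}$ model, the leading operators are

$$
\mathcal L_\nu\supset c_D\frac{\Phi}{M_{\rm Pl}}\bar N\ell H_1^\dagger+c_M\frac{\Phi^{*4}}{M_{\rm Pl}^3}\bar N\chi+\frac{c_\mu}{2}\frac{\Phi^5}{M_{\rm Pl}^4}\chi\chi+\frac{c_N}{2}\frac{\Phi^8}{M_{\rm Pl}^7}\bar N\bar N+{\rm h.c.} \tag{19}
$$

For $\mathbb Z_{27}$, the last three powers become 5, 7 and 10. In both models $\mu_N/\mu\sim\epsilon^3$, so $c_N$ need not be small.

The remaining Yukawa operators are $\chi\ell H_2^\dagger\Phi^{*(k+1)/2}$, $\bar N\ell H_2^\dagger\Phi^{k+1}$ and $\chi\ell H_1^\dagger\Phi^{(3k-1)/2}$. The leading Weinberg operator is $\Phi(\ell H_1^\dagger)(\ell H_2^\dagger)$. All of these correct $m_\nu$ at relative order $\epsilon^2$ or less. Thus

$$
m_\nu=\frac{v_1^2}{F}\;c_D\,(c_M^T)^{-1}c_\mu\,c_M^{-1}c_D^T . \tag{20}
$$

The light masses are those of a type-I seesaw at the PQ scale, although the heavy neutrinos are more than twelve orders of magnitude lighter than $F$.

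For $c_D=c_\mu=c\,\mathbb 1$, $c_M\propto\mathbb 1$ and $v_1\to v$, Eq. (20) becomes $m_\nu=c^3v^2\mu_*/M^2$. The bound (14) is therefore sharp.

**Axion quality.** At tree level, the leading PQ-violating terms are $\Phi^{3k}$, $H_1^\dagger H_2\Phi^{2k}$, $(H_1^\dagger H_2)^2\Phi^k$ and $(H_1^\dagger H_2)^3$. Each is smaller than the previous one by a factor of order $v^2/m_A^2$, so Eq. (5) applies.

Loops can endanger axion quality [8,20], and we check them at one loop to leading logarithmic order. The logarithmic term is a supertrace of the fourth power of the mass matrices. It is a gauge-invariant polynomial in the scalar fields, so it only renormalizes operators that are already present. For the heavy neutrinos, ${\rm Tr}(\mathcal M_\nu\mathcal M_\nu^\dagger)^2$ contains $4\,{\rm Re\,Tr}(\mu_NM^*\mu M^\dagger)$. This term is proportional to $\Phi^{s+r+2|p|}=\Phi^{3k}$ and gives

$$
\delta g=\frac{\ln(F/M)}{8\pi^2}\,{\rm Tr}\big(c_Nc_M^*c_\mu c_M^\dagger\big)\simeq0.4\,{\rm Tr}\big(c_Nc_M^*c_\mu c_M^\dagger\big). \tag{21}
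$$

The doublet loop joins the operators $H_1^\dagger H_2\Phi^{*k}$ and $H_1^\dagger H_2\Phi^{2k}$. It adds about $\ln(F/m_A)/4\pi^2\simeq0.6$ times the product of their coefficients. Loops thus preserve the quality. They also show that $\hat g\ll1$ is not radiatively stable when the other coefficients are of order one.

## Experimental constraints and future projections

Up to coefficients, both models depend on the single scale $F$. It is bounded from above by Eq. (6) and from below by the second doublet. The decay $b\to s\gamma$ requires $m_{H^\pm}\simeq m_A\gtrsim800$ GeV [21]. For $1\le\tan\beta\le10$ and $|c_H|=1$, this gives $M_{\rm Pl}\,\mu_*\gtrsim(250\ {\rm GeV})^2$.

The mixing is bounded from below for any flavor structure. The sum of the light masses is the trace norm of $\Theta\mu\Theta^T$, so Hölder's inequality gives

$$
U^2\ge U^2_{\min}\equiv\frac{\sum_im_i}{\|\mu\|},\qquad \sum_im_i\gtrsim0.058\ {\rm eV}. \tag{22}
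$$

Table II lists the resulting ranges. We use $m_a=5.7\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$ [13]. The misalignment angle $\theta_i$ is chosen to give all of the dark matter, with $\Omega_ah^2\simeq0.12\,(f_a/10^{12}\,{\rm GeV})^{7/6}(\theta_i/0.8)^2$ [7].

| | $\mathbb Z_{21}$ | $\mathbb Z_{27}$ |
|---|---|---|
| $F$ [GeV] | $(0.65\text{–}1.5)\times10^{14}$ | $(0.67\text{–}1.3)\times10^{15}$ |
| $v^2/F$ [eV] | 0.47 – 0.20 | 0.045 – 0.023 |
| $M$ [GeV] | 1.3 – 41 | 4.2 – 120 |
| $\mu$ [keV] | 35 – 2700 | 0.33 – 37 |
| $U^2_{\min}$ | $2\times10^{-6}$ – $2\times10^{-8}$ | $2\times10^{-4}$ – $2\times10^{-6}$ |
| $m_a$ [$\mu$eV] | 1.3 – 0.55 | 0.16 – 0.08 |
| $\theta_i$ | 0.34 – 0.20 | 0.10 – 0.07 |

*Table II. Predictions for unit coefficients and $\hat g=1$, ordered by increasing $F$. The range of $F$ is fixed without using neutrino data.*

Existing searches [17] disfavor the light end of both columns and put the $\mathbb Z_{27}$ model under pressure. The $\mathbb Z_{21}$ model with masses of tens of GeV lies below present limits. It is within the projected reach of displaced-vertex searches at FCC-ee [22]. Eliminating $F$ gives two relations among its observables, valid up to coefficients:

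$$
M\simeq3.7\ {\rm GeV}\left(\frac{1\,\mu{\rm eV}}{m_a}\right)^4,\qquad m_A^2\sin\beta\cos\beta\simeq\frac{M_{\rm Pl}\,m_\nu M^2}{v_1^2}. \tag{23}
$$

As an explicit example, take $F=1.2\times10^{14}$ GeV, $\tan\beta=3$, $c_H=1$, $c_\mu=c_N=\mathbb 1$, $c_M=2\cdot\mathbb 1$ and

$$
c_D=U_{\rm PMNS}^*\,{\rm diag}(0.30,\,0.42,\,0.94). \tag{24}
$$

Equation (20) gives light masses of $(5.1,\,10.0,\,50.2)$ meV. These reproduce the measured splittings [16], and the mixing matrix is reproduced by construction. The other observables are

$$
M=30\ {\rm GeV},\quad \mu=0.75\ {\rm MeV},\quad U^2=8.7\times10^{-8},\quad m_A=3.9\ {\rm TeV},\quad m_a=0.7\ \mu{\rm eV}.
$$

Equation (5) gives $|\bar\theta|=5\times10^{-13}\,\hat g$. For PQ-violating scalar coefficients of modulus at most one, the loops above give $\hat g\lesssim12$, and hence $|\bar\theta|\lesssim6\times10^{-12}$.

The PQ symmetry must be broken during inflation and not restored afterwards. The isocurvature bound then requires low-scale inflation or a mechanism such as that of Ref. [23].

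## Conclusion and discussions

For the field content of Ref. [8], color and gravitational anomaly cancellation control both the axion potential and the product $m_\nu M^2$ through one scale, $\mu_*$. A high quality axion then requires the inverse seesaw to lie at or below the electroweak scale, for every generation-independent charge assignment with coefficients of order one. The Dirac Yukawa coupling must itself be Planck suppressed, which explains its small value. Two operator patterns meet our naturalness requirements, and both have anomaly-free realizations in which no allowed operator is discarded.

These statements have limits. The mass bound does not cover generation-dependent charges, additional scalars or fermions, Green–Schwarz cancellation, or radiatively generated neutrino masses [24]. A factorial normalization of the operators changes the values of $c$ and $\hat g$ in Eq. (14) and weakens the numerical limit. The new gauge groups are no longer the $\mathbb Z_{12}$ suggested by the SM instantons. As in Ref. [8], the scalar mass parameters are tuned and the charged fermion hierarchy is an input. We have not addressed the baryon asymmetry.

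The $\mathbb Z_{21}$ model can be tested in three ways: through pseudo-Dirac neutrinos in $Z$ decays, an axion with a mass near $1\,\mu$eV, and a second Higgs doublet at the TeV scale. By Eq. (23), a signal in any one of these searches would indicate where to look in the other two.
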